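\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Per}{Per}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{caution}[thm]{Caution}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title{Mazur-type theorems for critical-orbit-relation families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditional bounds on rational cycles that hold on infinitely many critical-orbit-relation curves at once. For $d\ge4$, a number field $K$ and $A\in K^\times$, only finitely many bicritical maps $b+A/(z^d+a)$ with $a,b\in K$ have $\infty$ as a periodic point of period at least $3$. For $k\ge3$, we bound the number of $K$-rational periodic points of a composition of $r\ge2$ polynomials $z^k+c_i$, uniformly over all parameters with at most one free critical orbit. Over $\Q$ we obtain complete answers for infinite sequences of curves. For example, if $0$ is periodic under $z^4+az^2+b\in\Q[z]$, then its period is $1$ or $2$.
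\end{abstract}
\maketitle

\section{Introduction}

\subsection{Rational points on COR curves}
Mazur's theorem \cite{Maz} says that all but finitely many of the modular curves $Y_1(n)$ have no rational point. Complex dynamics has its own sequences of curves. Starting from an $r$-parameter family of rational maps, one imposes $r-1$ independent relations on the critical orbits. Following Ramadas and Silversmith \cite{RS}, we call the result a \emph{critical-orbit-relation (COR) curve}. The basic example is the curve $\Per_{d,n}$ of degree-$d$ maps with exactly two critical points, one of which is marked and has exact period $n$.

Which critical orbit relations can be realized over a given number field $K$? The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that the answer resembles Mazur's. In particular, $\Per_{d,n}(K)$ should be empty for large $n$. Earlier results are of four kinds.
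\begin{itemize}
\item \emph{Individual portraits.} Ramadas and Silversmith \cite{RS} proved that $\Per_{2,5}(\Q)$ is empty. Canci and Vishkautsan \cite{CV,Vis} studied rational preperiodic points along $\Per_{2,2}$ and $\Per_{2,3}$.
\item \emph{Bounds depending on the map.} The number of rational periodic points is bounded in terms of the number of places of bad reduction \cite{MS,Ben07}.
\item \emph{Conditional bounds.} Looper \cite{Loo} deduced uniform boundedness for polynomials from a generalization of the $abc$ conjecture.
\item \emph{One-parameter families.} R. Zhang \cite{Zha} recently proved uniform boundedness over every number field for $z^d+c$ with $d\ge4$, and for $d=3$ when $\sqrt{-3}\notin K$. He also transferred the result to some related families.
\end{itemize}
An analogue of Mazur's theorem for critical orbits has to treat infinitely many COR curves together. These curves are Zariski dense in a parameter space of dimension at least two, so results on one-parameter families do not apply.

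\subsection{Summary of results}
We prove such analogues, unconditionally, in two settings. The first concerns $\Per_{d,n}$. For $n\ge3$, each point of $\Per_{d,n}(K)$ has a representative
\begin{equation}\label{eq:normal}
f(z)=b+\frac{A}{z^d+a},\qquad a,b\in K,\quad A\in K^\times,
\end{equation}
with marked critical point $\infty$. The class of $A$ in $K^\times/(K^\times)^{d+1}$ is well defined, and we call it the \emph{twist class}. Over $\overline K$ one can always take $A=1$.

\begin{thm}\label{thm:bicrit}
Let $d\ge4$, let $K$ be a number field, and fix $A\in K^\times$. There are only finitely many $(a,b)\in K^2$ for which $\infty$ is periodic of exact period at least $3$ under \eqref{eq:normal}. Equivalently, the twist class map
\[
\bigsqcup_{n\ge3}\Per_{d,n}(K)\longrightarrow K^\times/(K^\times)^{d+1}
\]
has finite fibers. In particular, the period is bounded in terms of $K$, $d$ and the twist class.
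\end{thm}

In the second setting the parameter space has arbitrary dimension, and we bound all rational cycles. Fix $r\ge2$ and degrees $k_1,\dots,k_r\ge2$. For $\bc=(c_1,\dots,c_r)$, put
\[
f_i(z)=z^{k_i}+c_i,\qquad f_\bc=f_r\circ\cdots\circ f_1.
\]
Take copies $\A_i$ of the affine line, indexed by $i\in\Z/r$. Let $F$ be the self-map of $\bigsqcup_i\A_i$ that sends $\A_i$ to $\A_{i+1}$ by $f_i$. Then $F^r=f_\bc$ on $\A_1$, and the critical points of $F$ are the origins $0_i\in\A_i$.

We say that $\bc$ has \emph{at most one free critical orbit} if any two critical points $0_i,0_j$ with infinite orbits satisfy $F^s(0_i)=F^t(0_j)$ for some $s,t\ge0$. This holds on every COR curve of $F$, whether its relations make critical points periodic, make them preperiodic, or make their orbits collide.

\begin{thm}\label{thm:comp}
Fix a number field $K$ and degrees $k_1,\dots,k_r$, with $r\ge2$. There is a constant $B$ such that $f_\bc$ has at most $B$ periodic points in $K$ whenever $\bc\in K^r$ has at most one free critical orbit and one of the following holds:
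\begin{enumerate}
\item $\max_i k_i\ge4$;
\item $\max_i k_i=3$, and either $r=2$ or all the $k_i$ are equal;
\item all the $k_i$ equal $2$, and some $0_i$ is periodic under $F$ with exact period greater than $r$.
\end{enumerate}
\end{thm}

When $r=2$, a periodic critical point already leaves at most one free critical orbit. This gives:

\begin{cor}\label{cor:two}
Let $k,l\ge2$, and let $C_n$ be the curve of pairs $(a,b)$ for which $0$ has exact period $n$ under $(z^k+a)^l+b$. For every number field $K$, the set $C_n(K)$ is empty for all sufficiently large $n$.
\end{cor}

Every $C_n$ is nonempty over $\C$, since it meets the line $a=0$ at the period-$n$ centers of $z^{kl}+b$. Over $\Q$ we can often say exactly which periods occur.

\begin{thm}\label{thm:Q}
Let $r\ge2$, and let $k_1=\dots=k_r$ be a power of $2$. Suppose that $\bc\in\Q^r$ has at most one free critical orbit and that $0$ is periodic under $f_\bc$. Then its period is $1$ or $2$. If the period is $2$, then $0$ and $f_\bc(0)$ are the only periodic points of $f_\bc$ in $\Q$.
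\end{thm}

\begin{cor}\label{cor:quartic}
If $a,b\in\Q$ and $0$ is periodic under $z^4+az^2+b$, then its period is $1$ or $2$.
\end{cor}

Both periods occur infinitely often: take $b=0$, or take $a=-b^2-1/b$.

\begin{caution}
We do not prove that $\Per_{d,n}(K)$ is empty for large $n$. The bound in Theorem \ref{thm:bicrit} depends on the twist class, and the degrees $d=2,3$ are not covered. In particular, we do not recover the result of \cite{RS} on $\Per_{2,5}(\Q)$. Theorem \ref{thm:comp} uses the monic normalization in the same way, and it counts periodic points only.
\end{caution}

\subsection{Comparison of methods}
We describe where the ingredients come from and what has to be added.

\subsubsection*{Descent to Fermat curves}
The global strategy is due to Zhang \cite{Zha}. For periodic points $x\ne y$ of $z^d+c$, he shows that the numbers $x-\zeta y$, with $\zeta^d=1$ and $\zeta\ne1$, have congruent valuations modulo $d-1$ outside a fixed set of places. The ratio $x/y$ then lifts to a Fermat curve over a fixed number field, and for $d\ge5$ Faltings's theorem applies. This kind of descent is familiar from Darmon and Granville \cite{DG}. Fermat-type equations were also applied to $z^d+c$ by Panraksa \cite{Pan}.

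\subsubsection*{Valuations at infinity}
Ramadas and Silversmith compute how cross-ratios vanish at the punctures of a given COR curve. We need these orders of vanishing only modulo an integer. However, we need them for all the curves together, and in all residue characteristics outside one finite set.

For $z^d+c$, the filled Julia set at a tame place of bad reduction is a Cantor set with a single scale. With several critical points, it may branch at unrelated scales and may contain periodic discs. We show that the critical orbit relations remove the first difficulty (Lemmas \ref{lem:level} and \ref{lem:radius}). The periodic discs are handled by passing to a smaller modulus (Lemma \ref{lem:cycle}).

That branching takes place at critical escape levels is a familiar principle from Branner--Hubbard and Kiwi \cite{BH,Kiw06}. Lemma \ref{lem:pair} adapts the product identity of Benedetto \cite{Ben01}, which Zhang uses at places of good reduction. We prove all of these local statements directly.

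\subsubsection*{Rational maps}
For \eqref{eq:normal} there is no basin of infinity, and the modulus is $d+1$. The basin is replaced by a forward-invariant union of annuli, similar to the rotation domains in \cite{Kiw14}. We examine only the first three points of the critical orbit, so the second critical point needs no control.

\subsection{Notation and conventions}
Throughout, $K$ is a number field and $\mu_k$ is the group of $k$th roots of unity. For a finite place $v$ we normalize $v(K^\times)=\Z$, and write $\C_v$ for a completed algebraic closure of $K_v$. The base of the logarithm is chosen so that $\log|x|=-v(x)$. If $v\nmid k$, then distinct elements of $\mu_k$ are at distance $1$. We write $\Phi_r$ for the $r$th cyclotomic polynomial.

\section{Normal forms and Fermat covers}

\subsection{Bicritical maps}\label{sec:normal}
Let $(f,p)\in\Per_{d,n}(K)$ with $n\ge3$. There is a unique coordinate in which $p,f(p),f^2(p)$ are $\infty,0,1$, and $f$ is defined over $K$ in this coordinate. The other critical point is Galois-invariant, so we may translate it to $0$. Then $f(z)=M(z^d)$ for a M\"obius map $M$ with $M(\infty)\ne\infty$, which gives \eqref{eq:normal}.

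The only remaining coordinate changes are scalings. These act by
\[
(a,b,A)\longmapsto(\lambda^da,\lambda b,\lambda^{d+1}A).
\]
So the twist class is well defined, and the two formulations in Theorem \ref{thm:bicrit} are equivalent.

\subsection{Compositions}
Put $d=k_1\cdots k_r$. For a nonempty proper subset $J\subset\Z/r$, let $E_J=\prod_{j\in J}k_j$. Define
\begin{equation}\label{eq:m}
m=\gcd_J\ \frac{d-1}{\gcd(d-1,E_J-1)}.
\end{equation}

\begin{obs}\label{obs:m}
Suppose all the $k_i$ equal $k$. Then $\gcd(d-1,E_J-1)=k^e-1$ for a proper divisor $e$ of $r$, so $\Phi_r(k)$ divides $m$. Since $\Phi_r(k)>(k-1)^{\varphi(r)}$, we have $m>1$. If $k$ is even, then $m$ is odd, so $m\ge3$. If $k=3$, then $m\ge4$, because $\Phi_2(3)=4$ and $\varphi(r)\ge2$ for $r\ge3$. Finally, $m=5$ if $r=2$ and $\{k_1,k_2\}=\{2,3\}$.
\end{obs}

\begin{obs}\label{obs:inj}
The map $F$ is injective on periodic points. It carries the $K$-rational periodic points of $\A_i$ bijectively onto those of $\A_{i+1}$, since each point is recovered from its image by iterating $F$. So we may count periodic points in any one $\A_i$. Also, if $x\ne y$ are periodic points of $\A_i$, then $x\ne\zeta y$ for every $\zeta\in\mu_{k_i}$.
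\end{obs}

\subsection{Two Diophantine inputs}
The first input is Faltings's theorem \cite{Fal}: a curve of genus at least $2$ has finitely many points over any number field.

\begin{lem}\label{lem:faltings}
Let $\ell_1,\dots,\ell_s$ be pairwise nonproportional linear forms in two variables over $K$. Let $S$ be a finite set of places, and let $e$ be a positive integer with $s(1-1/e)>2$. There are only finitely many $P\in\P^1(K)$ such that all $\ell_j(P)$ are nonzero and
\[
v(\ell_1(P))\equiv\dots\equiv v(\ell_s(P))\pmod e
\]
for all finite $v\notin S$.
\end{lem}

\begin{proof}
The elements of $K^\times$ whose valuations outside $S$ are divisible by $e$ form finitely many classes modulo $(K^\times)^e$. This follows from the finiteness of the class group and the $S$-unit theorem. Hence they all become $e$th powers in one number field $L$.

Each such $P$ therefore lifts to an $L$-point of the cover of $\P^1$ given by $w_j^e=\ell_j/\ell_s$ for $1\le j<s$. This cover is geometrically connected of degree $e^{s-1}$. It has ramification index $e$ over the $s$ zeros of the $\ell_j$, and is unramified elsewhere. Its genus $g$ satisfies $2g-2=e^{s-1}\bigl(s(1-1/e)-2\bigr)>0$.
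\end{proof}

The second input combines theorems of Wiles and Taylor--Wiles ($j=0$), Darmon--Merel ($j=1$) and Ribet ($j\ge2$), together with the classical cases of small exponent.

\begin{thm}[\cite{Wil,TW,DM,Rib}]\label{thm:fermat}
Let $q$ be an odd prime and let $0\le j<q$. If nonzero pairwise coprime integers satisfy $X^q+2^jY^q+Z^q=0$, then $j=1$ and $|XYZ|=1$.
\end{thm}

\begin{lem}\label{lem:fermat}
Let $q$ be an odd prime and let $t\in\Q\setminus\{0,1\}$. If $q$ divides $v_p(t)$ and $v_p(1-t)$ for every odd prime $p$, then $t\in\{-1,2,\frac12\}$.
\end{lem}

\begin{proof}
Write $t=\alpha/\gamma$ and $1-t=\beta/\gamma$, with $\alpha+\beta=\gamma$ pairwise coprime integers. Two of these integers are odd, and hence are $q$th powers. The third is $2^j$ times a $q$th power, with $0\le j<q$. By Theorem \ref{thm:fermat}, their absolute values are $1,1,2$ in some order.
\end{proof}

\section{Discs and distances at a finite place}\label{sec:local}
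In this section $\bc\in K^r$ has at most one free critical orbit, and $v$ is a finite place not dividing $d$. We work over $\C_v$. The goal is Proposition \ref{prop:local}, a congruence for the distances between periodic points.

\subsection{Escape rates}
Let $R=\max(1,|c_1|,\dots,|c_r|)$. If $z\in\A_i$ and $|z|>R$, then $|F(z)|=|z|^{k_i}$. Call a point \emph{bounded} if its orbit stays in $|z|\le R$, and \emph{escaping} otherwise. Let $d_{i,n}=k_i\cdots k_{i+n-1}$ be the degree of $F^n$ on $\A_i$. For an escaping point $z\in\A_i$, put
\[
G(z)=\log|F^n(z)|/d_{i,n}\quad\text{for any $n$ with }|F^n(z)|>R.
\]
Then $G(F(z))=k_iG(z)$.

For $\rho\in\R$ let $D(x,\rho)=\{z:\log|z-x|\le\rho\}$. We write $\rho(D)$ for the logarithmic radius of a disc $D$. Since $|k_i|=1$, expanding $f_i$ about $x\in\A_i$ gives
\begin{equation}\label{eq:disc}
F(D(x,\rho))=D\bigl(F(x),\ \rho+(k_i-1)\max(\rho,\log|x|)\bigr).
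\end{equation}
The same formula holds for open discs. If $0_i\notin D(x,\rho)$, then $F$ multiplies all distances in this disc by $|x|^{k_i-1}$.

From now on a \emph{disc} is a closed disc containing a bounded point. A disc is \emph{large} if $\rho(D)>\log R$. A large disc in $\A_i$ contains $0_i$, and its image is large with logarithmic radius $k_i\rho(D)$.

Call $D\subset\A_i$ \emph{escaping} if some $F^n(D)$ is large, and let $N(D)$ be the least such $n$. In that case put $G(D)=\rho(F^n(D))/d_{i,n}$, which does not depend on the choice of $n\ge N(D)$. Again $G(F(D))=k_iG(D)$. If $D\subseteq D'$ and $D$ is escaping, then $D'$ is escaping and $N(D')\le N(D)$.

Let $\Lambda=\Z[1/d]$. Until the end of Section \ref{sec:components}, the symbol $\equiv$ denotes equality in the $\Lambda$-module $\R/(d-1)\Lambda$. We may divide such congruences by any $k_i$. Note that $\Lambda/(d-1)\Lambda=\Z/(d-1)$.

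If $R=1$, put $g_i=0$ for all $i$. If $R>1$, choose $j$ with $|c_j|=R$. Then $|F^2(0_j)|=R^{k_{j+1}}>R$, so $0_j$ escapes. Put $g_j=G(0_j)$, which lies in $\Lambda$ because the orbit of $0_j$ is $K$-rational. Define $g_{j+n}=d_{j,n}g_j$ for $0<n<r$. For every $i\in\Z/r$ we then have
\[
g_{i+1}\in d^{\Z}k_ig_i,\qquad d^ng_i\equiv g_i\quad(n\in\Z).
\]
Thus an escaping point or disc in $\A_i$ has its $G$-value in $d^\Z g_i$ exactly when its image has its $G$-value in $d^\Z g_{i+1}$.

\begin{obs}\label{obs:cor}
If $0_i$ escapes, then its orbit is infinite, so it meets the orbit of $0_j$. Hence $G(0_i)\in d^\Z g_i$. This is the only use of the critical orbit relations in this section.
\end{obs}

\subsection{Branch discs}
A \emph{branch disc} is the smallest disc containing two given distinct bounded points. A branch disc is never large. If $R=1$, every branch disc lies in the invariant unit disc and does not escape. So we assume $R>1$ in the next two lemmas.

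\begin{lem}\label{lem:level}
If $D\subset\A_i$ is an escaping branch disc, then $G(D)\in d^\Z g_i$.
\end{lem}

\begin{proof}
We induct on $N(D)\ge1$. If $F(D)$ is a branch disc, then $N(D)\ge2$ and the claim follows by induction. This is the case when $0_i\notin D$, since $F$ is then a similarity on $D$.

Suppose that $D=D(0,\rho)$. One of the two points defining $D$, say $x$, has $\log|x|=\rho$. Let $D^-=\{z:\log|z|<\rho\}$. If $D^-$ contains a bounded point $z$, then $\log|F(x)-F(z)|=k_i\rho$, so $F(D)$ is again a branch disc.

It remains to treat the case where $D^-$ contains no bounded point. Let $n=N(D)$, and write $F^n(D)=D(0,\rho_n)$, where $\rho_n>\log R$. The set $F^n(D^-)$ is the open disc of logarithmic radius $\rho_n$ about $F^n(0_i)$. If $\log|F^n(0_i)|<\rho_n$, this open disc contains the bounded point $F^n(x)$, and so $D^-$ contains a bounded point. This is a contradiction. Therefore $\log|F^n(0_i)|=\rho_n$. So $0_i$ escapes and $G(D)=G(0_i)$. Now apply Observation \ref{obs:cor}.
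\end{proof}

\begin{lem}\label{lem:radius}
If $D\subset\A_i$ is an escaping disc with $G(D)\in d^\Z g_i$, then $\rho(D)\equiv g_i$.
\end{lem}

\begin{proof}
We induct on $N(D)$. If $D$ is large, then $\rho(D)=G(D)\equiv g_i$. Otherwise, induction gives $\rho(F(D))\equiv g_{i+1}\equiv k_ig_i$. If $0_i\in D$, then $\rho(F(D))=k_i\rho(D)$ and we are done.

Suppose $0_i\notin D$, and let $x\in D$ be bounded. Choose $\zeta\in\mu_{k_i}\setminus\{1\}$. The point $\zeta x$ is bounded, and the branch disc of $x$ and $\zeta x$ is $D'=D(0,\log|x|)$. It contains $D$, so it is escaping and $1\le N(D')\le N(D)$. By Lemma \ref{lem:level}, $G(D')\in d^\Z g_i$. The inductive hypothesis therefore applies to $F(D')$, and gives $k_i\log|x|\equiv k_ig_i$. Thus $\log|x|\equiv g_i$, and \eqref{eq:disc} gives
\[
\rho(D)=\rho(F(D))-(k_i-1)\log|x|\equiv k_ig_i-(k_i-1)g_i=g_i.\qedhere
\]
\end{proof}

\subsection{Periodic discs}\label{sec:components}
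We again allow $R=1$. Let $x$ be bounded. By \eqref{eq:disc}, the logarithmic radius of $F^n(D(x,\rho))$ is an increasing homeomorphism of $\R$ as a function of $\rho$. So either there is a largest non-escaping disc about $x$, which we call $B(x)$, or there is none, in which case we put $B(x)=\{x\}$.

We have $F(B(x))=B(F(x))$, and two sets of this form are equal or disjoint. All points of $B(x)$ are bounded. If $R=1$, then $B(x)$ is the unit disc. Lemmas \ref{lem:level} and \ref{lem:radius} give
\begin{equation}\label{eq:apart}
\log|x-y|\equiv g_i\qquad\text{for bounded $x,y\in\A_i$ with $y\notin B(x)$.}
\end{equation}
The next two lemmas treat periodic points that lie in a common disc $B$.

\begin{lem}\label{lem:pair}
Let $x\ne y$ be periodic points of $\A_i$, let $B=B(x)$, and let $\zeta\in\mu_{k_i}$ satisfy $\zeta y\in B$.
\begin{enumerate}
\item If $\zeta\ne1$, then $0_i\in B$, and $\log|x-\eta y|=\rho(B)$ for all $\eta\in\mu_{k_i}\setminus\{1\}$.
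\item If $\zeta=1$ and the orbit of $y$ contains a critical point, then $\log|x-y|=\rho(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Observation \ref{obs:inj} we have $x\ne\zeta y$, so $B$ is a disc. Write $x_n,y_n,B_n$ for the images of $x,y,B$ under $F^n$. If $N\ge1$ is a common period of $x$ and $y$, then $y=F^N(\zeta y)\in B_N=B$. Put
\[
\delta_n=\log|x_n-y_n|-\rho(B_n).
\]
If $B_n$ contains no critical point, then $\delta_{n+1}=\delta_n$. If it contains one, then it is stable under $\mu_{k_{i+n}}$, and
\[
\delta_{n+1}-\delta_n=\sum_{\eta\in\mu_{k_{i+n}}\setminus\{1\}}\bigl(\log|x_n-\eta y_n|-\rho(B_n)\bigr).
\]
Each summand is at most $0$. The sequence $(\delta_n)$ is therefore nonincreasing. It is also periodic, so it is constant and every summand vanishes.

In case (1), $B$ contains $y$ and $\zeta y$, and $|y-\zeta y|=|y|$. So $0_i\in B$, and we take $n=0$. In case (2), choose $n$ with $y_n=0$. Each summand then equals $\delta_n$, so $\delta_0=\delta_n=0$.
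\end{proof}

\begin{lem}\label{lem:cycle}
Let $x\in\A_i$ be periodic. Suppose that $B=B(x)$ is a disc with $\rho(B)\in\Z$, and that some $F^n(B)$ contains a critical point. Then $\rho(B)-g_i\in m\Lambda$.
\end{lem}

\begin{proof}
If $R=1$, then $\rho(B)=g_i=0$. So assume $R>1$. Put $x_n=F^n(x)$, $B_n=F^n(B)$ and $\sigma_n=\rho(B_n)-g_{i+n}$.

If $B_n$ contains a critical point, then \eqref{eq:disc} gives $\sigma_{n+1}\equiv k_{i+n}\sigma_n$. If it does not, choose $\zeta\in\mu_{k_{i+n}}\setminus\{1\}$. Then $\zeta x_n\notin B_n$, so $\log|x_n|\equiv g_{i+n}$ by \eqref{eq:apart}. In this case \eqref{eq:disc} gives $\sigma_{n+1}\equiv\sigma_n$.

Let $s$ be the exact period of $B$ under $F$. It is a multiple of $r$, so $\sigma_s=\sigma_0$. The discs $B_0,\dots,B_{s-1}$ are disjoint, so each critical point lies in at most one of them. Let $J$ be the set of indices of the critical points that they contain. The set $J$ is nonempty by assumption, and it is proper because some critical point escapes. Going once around the cycle gives
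\[
(E_J-1)\sigma_0\equiv0.
\]
Since $\sigma_0\in\Lambda$, this is an equation in $\Z/(d-1)$. It forces $\sigma_0$ to be divisible by $(d-1)/\gcd(d-1,E_J-1)$, and hence by $m$.
\end{proof}

\subsection{Congruences for periodic points}
We now collect the conclusions.

\begin{prop}\label{prop:local}
Let $x\ne y$ be $K$-rational periodic points of $\A_i$.
\begin{enumerate}
\item The integers $v(x-\zeta y)$, for $\zeta\in(\mu_{k_i}\cap K)\setminus\{1\}$, are congruent to each other modulo $d-1$.
\item Let $\zeta\in\mu_{k_i}\cap K$. Suppose that $\zeta\ne1$, or that the orbit of $y$ contains a critical point. Then the class of $v(x-\zeta y)$ in $\Z/m=\Lambda/m\Lambda$ is $-g_i$. In particular, it does not depend on $x$, $y$ or $\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If one of the points $\zeta y$ with $\zeta\ne1$ lies in $B(x)$, then the valuations are all equal by Lemma \ref{lem:pair}(1). If none does, apply \eqref{eq:apart}.

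(2) If $\zeta y\notin B(x)$, apply \eqref{eq:apart} and the fact that $m$ divides $d-1$. Otherwise Lemma \ref{lem:pair} shows that $\rho(B(x))=-v(x-\zeta y)\in\Z$. Moreover, some iterate of $B(x)$ contains a critical point: by Lemma \ref{lem:pair}(1) if $\zeta\ne1$, and by assumption if $\zeta=1$. So Lemma \ref{lem:cycle} applies.
\end{proof}

\section{Application 1: Periodic points along COR curves of polynomials}

\subsection{Uniform bounds over number fields}
We prove Theorem \ref{thm:comp}. We may enlarge $K$ so that it contains $\mu_d$. Let $S$ be the set of places dividing $d$. In each of the three cases, Lemma \ref{lem:faltings} will give a finite set $T\subset\P^1(K)$ that does not depend on $\bc$. By Observation \ref{obs:inj}, we may count periodic points in whichever $\A_i$ is convenient.

\subsubsection*{Case (1)}
Choose $i$ with $k_i\ge4$, and distinct $\zeta_1,\zeta_2,\zeta_3\in\mu_{k_i}\setminus\{1\}$. Apply Lemma \ref{lem:faltings} to the three forms $X-\zeta_jY$, with $e=d-1\ge7$. By Proposition \ref{prop:local}(1), we have $[x:y]\in T$ for any distinct $K$-rational periodic points $x,y\in\A_i$. For fixed $y\ne0$, the ratio determines $x$. So there are at most $|T|+1$ periodic points.

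\subsubsection*{Case (2)}
Choose $i$ with $k_i=3$, and let $\omega$ be a primitive cube root of unity. For distinct $K$-rational periodic points $x,y,z\in\A_i$, we have
\[
(x-\omega y)+\omega(y-\omega z)+\omega^2(z-\omega x)=0.
\]
The three terms are nonzero. By Proposition \ref{prop:local}(2), their valuations outside $S$ are congruent modulo $m$, and $m\ge4$ by Observation \ref{obs:m}. Apply Lemma \ref{lem:faltings} to the forms $X$, $Y$, $X+Y$, with $e=m$. We find that
\[
[x-\omega y:\omega(y-\omega z)]\in T.
\]
For fixed $y$ and $z$, this point determines $x$. So there are at most $|T|+2$ periodic points.

\subsubsection*{Case (3)}
After a cyclic relabeling, $0_1$ is periodic and $y=f_\bc(0)$ is nonzero. Let $x\in K\setminus\{0,y\}$ be periodic. Apply Proposition \ref{prop:local}(2) with $\zeta=1$ to the pairs $(x,0)$, $(y,0)$ and $(x,y)$, and with $\zeta=-1$ to the pair $(x,y)$. For every finite $v\nmid d$ we obtain
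\begin{equation}\label{eq:four}
v(x)\equiv v(y)\equiv v(x-y)\equiv v(x+y)\pmod m.
\end{equation}
Here $m\ge3$ by Observation \ref{obs:m}, so $4(1-1/m)>2$. Lemma \ref{lem:faltings}, applied to the forms $X$, $Y$, $X-Y$, $X+Y$, gives $[x:y]\in T$. So there are at most $|T|+2$ periodic points. This proves Theorem \ref{thm:comp}. \qed

\medskip

Corollary \ref{cor:two} follows. Indeed, for $r=2$ and $n\ge2$, each point of $C_n(K)$ falls under one of the three cases and has at least $n$ periodic points in $K$.

\begin{rem}
The proof uses only the cardinality of $T$. A quantitative form of Faltings's theorem, such as R\'emond's \cite{Rem}, therefore makes $B$ effective, as in \cite{Zha}.
\end{rem}

\subsection{The complete answer over $\Q$}
We prove Theorem \ref{thm:Q}. Suppose that $0$ is periodic and that $y=f_\bc(0)$ is nonzero. We must show that there is no periodic point $x\in\Q\setminus\{0,y\}$.

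Suppose $x$ is such a point. The derivation of \eqref{eq:four} uses only the roots of unity $\pm1$, so it is valid over $\Q$ whenever the degrees are even. Since $d$ is a power of $2$, \eqref{eq:four} holds at every odd prime. By Observation \ref{obs:m}, $m$ has an odd prime factor $q$.

Put $t=x/y$. Then $t\ne0,\pm1$ by Observation \ref{obs:inj}. At every odd prime, the valuations of $t$, $1-t$ and $1+t$ are divisible by $q$. By Lemma \ref{lem:fermat}, both $t$ and $-t$ belong to $\{-1,2,\frac12\}$. This is impossible. \qed

\medskip

Corollary \ref{cor:quartic} is the case $r=k_1=k_2=2$, because
\[
z^4+az^2+b=(z^2+a/2)^2+b-a^2/4.
\]

\section{Application 2: Rational points of $\Per_{d,n}$}
In this section we prove Theorem \ref{thm:bicrit}. We may assume that $\mu_d\subset K$. Let $f$ be as in \eqref{eq:normal}, with $\infty$ of exact period at least $3$.

\subsection{Coordinates}
Assume for now that $b\ne0$. We have $b^d+a\ne0$, since the period is not $2$. Put
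\[
u=1+\frac{a}{b^d},\qquad t=1+\frac{A}{b^{d+1}u}.
\]
Then $f$ is conjugate to $\phi(z)=f(bz)/b$, and
\begin{equation}\label{eq:phi}
\phi(z)=1+\frac{(t-1)u}{z^d-1+u}=t-(t-1)\frac{z^d-1}{z^d-1+u}.
\end{equation}
The marked critical orbit begins $\infty\mapsto1\mapsto t$. We have $t^d\ne1$, for otherwise $t$ would be a fixed point. The original parameters are recovered from
\begin{equation}\label{eq:recover}
b^{d+1}=\frac{A}{(t-1)u},\qquad a=(u-1)b^d.
\end{equation}

\subsection{Local analysis}
The following statement holds for every period.

\begin{prop}\label{prop:annulus}
Let $v\nmid d$ be a finite place, and suppose that $|t-\zeta|<1$ for some $\zeta\in\mu_d\setminus\{1\}$. Then $v(u)>0$, and $v(t-\zeta)$ is an integer multiple of $v(u)$.
\end{prop}

\begin{proof}
Put $\epsilon=|u|$, $\delta=|t-\zeta|$ and $h(z)=|z^d-1|$. Note that $0<\delta<1$ and $|t-1|=1$. If $|z-\eta|<1$ for some $\eta\in\mu_d$, then $h(z)=|z-\eta|$. By \eqref{eq:phi},
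\begin{align}
|\phi(z)-t|&=h(z)/\epsilon&&\text{if }h(z)<\epsilon,\label{eq:in}\\
|\phi(z)-1|&=\epsilon/h(z)&&\text{if }h(z)>\epsilon.\label{eq:out}
\end{align}

Suppose $\epsilon\ge1$. By \eqref{eq:in}, $\phi$ maps the open disc $|z-\zeta|<1$ into itself. This disc contains $t$, so the orbit of $t$ never reaches $\infty$, which is a contradiction. Hence $\epsilon<1$.

Let $\Omega=\{z\in\C_v:\epsilon<h(z)<1\}$. If $z\in\Omega$, then \eqref{eq:out} gives $\epsilon<|\phi(z)-1|<1$, so $\phi(z)\in\Omega$. Therefore the orbit of $t$ does not meet $\Omega$.

Suppose that $\delta$ is not an integer power of $\epsilon$. Then $\epsilon<\delta\epsilon^{-j}<1$ for some $j\ge0$. We claim that
\[
|\phi^i(t)-\zeta|=\delta\epsilon^{-i}\qquad(0\le i\le j).
\]
This holds for $i=0$. If it holds for some $i<j$, then $h(\phi^i(t))=\delta\epsilon^{-i}<\epsilon$. By \eqref{eq:in}, we get $|\phi^{i+1}(t)-t|=\delta\epsilon^{-i-1}$. This exceeds $\delta=|t-\zeta|$, so the claim holds for $i+1$. Taking $i=j$ gives $\phi^j(t)\in\Omega$, a contradiction.
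\end{proof}

\subsection{Finitely many values of $t$}
Let $S$ consist of the places dividing $d$ and the finite places where $v(A)\ne0$. Fix a finite place $v\notin S$. We show that the integers $v(t-\zeta)$, for $\zeta\in\mu_d\setminus\{1\}$, are congruent modulo $d+1$.

If $|t|>1$, they are all equal. If $|t|\le1$, they are all nonnegative. Suppose one of them is positive. Then $t-1$ is a unit, and \eqref{eq:recover} gives $v(u)=-(d+1)v(b)$. By Proposition \ref{prop:annulus}, that valuation is divisible by $d+1$. This proves the congruence.

Now apply Lemma \ref{lem:faltings} to the forms $X-\zeta Y$, with $s=d-1$ and $e=d+1$. Its hypothesis reads
\[
\frac{d(d-1)}{d+1}>2,
\]
which holds exactly when $d\ge4$. So $t$ lies in a finite set depending only on $K$, $d$ and $A$.

\subsection{Finitely many maps}
Fix one of these values of $t$. We bound $u$ at every place.

Let $v$ be a finite place where $t$ is integral. If $|u|_v>1$, then the second expression in \eqref{eq:phi} shows that $\phi$ maps the closed unit disc into itself. This disc contains $\phi(\infty)=1$, so $\infty$ cannot be periodic. Hence $|u|_v\le1$.

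Let $v$ be one of the finitely many remaining places, archimedean or not. As $|u|_v\to\infty$, the map $\phi$ tends uniformly to the constant $t$ on the disc $|z|_v\le|t|_v+1$. For large $|u|_v$ this disc is therefore mapped into itself, and it contains $1$. So $|u|_v$ is bounded by a constant depending only on $t$, $d$ and $v$.

Thus $u$ lies in a fixed fractional ideal and is bounded at the archimedean places. It has finitely many possible values. By \eqref{eq:recover}, so does $(a,b)$.

Finally, suppose $b=0$, so that $f(z)=A/(z^d+a)$ and $f(\infty)=0$. The disc $|z|_v\le1$ is mapped into itself when $|a|_v$ is large. At a finite place where $A$ is integral, $|a|_v>1$ is enough. As before, this leaves finitely many $a\in K$, and Theorem \ref{thm:bicrit} is proved. \qed

\begin{rem}
The twist class cannot be dropped from the finiteness statement. Taking $u=1-t^d$ in \eqref{eq:phi} gives infinitely many $K$-points of $\Per_{d,3}$. What the Morton--Silverman conjecture predicts is that the bound on the \emph{period} is independent of the twist class. Our argument does not give this, because the set $S$ grows with $A$.
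\end{rem}

\end{document}
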